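\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Fraisse}{Fra\"\i{}ss\'e}

\title[The \Fraisse{} theorem for comma-categories]{A short proof of the \Fraisse{} theorem for comma-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A25 (03C50, 18A30, 18C35)}
\keywords{comma-category, algebroidal category, universal object, homogeneous object, amalgamation property}

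\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Pech and Pech for the existence of a universal homogeneous object in a comma-category $(F\downarrow G)$, for every infinite regular cardinal $\lambda$.

The proof works with the factorization order on morphisms. A single diagonal argument in this order approximates all objects by small ones and determines the small objects.

As a by-product, the cocontinuity assumption on $G$ turns out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

The theorem treated in this note joins two classical sources of universal structures: the universal functions of Rado \cite{Rad64}, and the amalgamation method of \Fraisse{} and J\'onsson \cite{Fra53,Jon60}. Droste and G\"obel \cite{DroGoe92} carried the second method over to $\lambda$-algebroidal categories, and further categorical versions are due to Kubi\'s \cite{Kub14} and Caramello \cite{Car14}. Pech and Pech recognized that universal functions can be obtained as \Fraisse{} limits in comma-categories. Their criterion for the existence of such limits is \cite[Thm.~2.20]{PP13}. An earlier version appears in \cite{PP12}, and the theory is continued and applied in \cite{PP15,PP18,KPP23}.

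The proof in \cite{PP13} shows, through ten auxiliary statements, that the comma-category is $\lambda$-algebroidal, and then quotes the theorem of Droste and G\"obel. Two separate tasks account for much of its length. One is to write each object as a colimit of triples with small components. The other is to prove that these triples are small, which is done by analyzing colimits of arbitrary $\lambda$-chains.

In Section~\ref{small} we do both at once. Factorization of morphisms in the comma-category can be tested in each component, so the problem becomes one about upper bounds in a preorder. A diagonal argument then refines any limiting cocone of a $\lambda$-chain to one made of triples with small components (Proposition~\ref{diagonal}). This shows that the triples are small, and the special case of a constant chain gives the approximation of objects. We never form the colimit of a chain of non-small objects. By contrast, \cite[Lem.~2.10]{PP13} assumes that such colimits exist, although this is not listed among the hypotheses of the criterion.

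In Section~\ref{limits} we derive the criterion (Theorem~\ref{main}). With the order at hand, the required part of the Droste--G\"obel theorem has a brief proof, which we include. Thus no outside result is used. The assumption in \cite{PP13} that $G$ is cocontinuous is not needed.

Most of the individual steps have precedents. Lemma~\ref{order} isolates a cancellation from the proof of \cite[Lem.~2.10]{PP13}. Lemma~\ref{bound} uses a step from the proof of \cite[Prop.~2.15]{PP13}, and Lemma~\ref{union} contains the standard facts \cite[Lem.~2.4, Lem.~2.8]{PP13}. Diagonals of double sequences are used in \cite[Sec.~2.1]{Kub14}. The bookkeeping and the back-and-forth argument of Section~\ref{limits} are the classical ones (cf.\ \cite{DroGoe92}, \cite[Sec.~3]{Kub14}, \cite[Sec.~1]{Car14}). Presentable objects of comma-categories are described in the same way in the theory of accessible categories (cf.\ \cite[Thm.~2.12]{Low14}), but there the common codomain of the functors is accessible, whereas here it is arbitrary. The contribution of this note is the shorter route through Proposition~\ref{diagonal}. Our comparisons refer to \cite{PP13}; the text of \cite{PP18} was not available to us.

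We close the introduction with some conventions. Throughout, $\lambda$ is an infinite regular cardinal, and the axiom of choice is assumed. A \emph{$\mu$-chain} is a functor defined on a non-zero ordinal $\mu$, its \emph{length}. A cocone is \emph{limiting} if it exhibits its vertex as a colimit. For morphisms $x,y$ with the same codomain we write
\[
 x\le y \quad\text{if}\quad x=y\circ t \text{ for some morphism } t,
\]
and we say that $x$ lies \emph{below} $y$, or that $y$ lies \emph{above} $x$. Every cocone of a chain is an increasing sequence in this preorder. If all morphisms are monos, then $t$ is unique, so conversely every increasing sequence is a cocone of a uniquely determined chain.

\section{Small objects in comma-categories}\label{small}

\subsection{Algebroidal categories}
We use the notions of \cite{DroGoe92,PP13}.

\begin{definition}
An object $A$ of a category $\fA$ is \emph{small} (more precisely, $\lambda$-small) if, for every limiting cocone $(t_j)_{j<\lambda}$ of a $\lambda$-chain, each morphism from $A$ to the vertex lies below some $t_j$. The small objects span a full subcategory $\fA_{<\lambda}$. We call $\fA$ \emph{$\lambda$-algebroidal} if
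\begin{enumerate}[(a)]
 \item chains of small objects of length at most $\lambda$ have colimits in $\fA$,
 \item each object is a colimit of a $\lambda$-chain of small objects,
 \item there are at most $\lambda$ small objects up to isomorphism, with at most $\lambda$ morphisms between any two of them.
\end{enumerate}
\end{definition}

Colimits behave like suprema:

\begin{lemma}\label{sup}
In a category whose morphisms are monos, let $(p_i)$ be a limiting cocone of a chain, with vertex $L$. If $x\colon L\to X$ and $x\circ p_i\le y$ for all $i$, then $x\le y$. In particular, a morphism that lies above all $p_i$ is an isomorphism.
\end{lemma}
\begin{proof}
Write $x\circ p_i=y\circ t_i$. Since $y$ is mono, $(t_i)$ is a cocone. Its mediating morphism $t$ satisfies $y\circ t\circ p_i=x\circ p_i$ for all $i$, so $y\circ t=x$. For $x=1_L$ this gives the mono $y$ a right inverse, so $y$ is an isomorphism.
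\end{proof}

\subsection{Comma-categories}
From now on $\fA$ and $\fB$ are $\lambda$-algebroidal categories whose morphisms are monos, $\fC$ is an arbitrary category, and $F\colon\fA\to\fC$ and $G\colon\fB\to\fC$ are functors with the following properties:
\begin{enumerate}[({H}1)]
 \item $F$ preserves colimits of chains of small objects of length at most $\lambda$.
 \item If $A\in\fA_{<\lambda}$, and $(b_j)_{j<\lambda}$ is a limiting cocone of a $\lambda$-chain of small objects in $\fB$ with vertex $B$, then each morphism $FA\to GB$ lies below some $Gb_j$.
 \item $G$ preserves monos.
 \item If $A\in\fA_{<\lambda}$ and $B\in\fB_{<\lambda}$, then there are at most $\lambda$ morphisms $FA\to GB$.
\end{enumerate}

Put $\fK:=(F\downarrow G)$. Its objects are the triples $(A,f,B)$ with $f\colon FA\to GB$. A morphism $(A,f,B)\to(A',f',B')$ is a pair of morphisms $a\colon A\to A'$, $b\colon B\to B'$ with $f'\circ Fa=Gb\circ f$. Composition is componentwise, so all morphisms of $\fK$ are monos.

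Let $\fS$ be the full subcategory of those $(A,f,B)$ for which $A$ and $B$ are small. A \emph{piece} of $X\in\fK$ is a morphism $S\to X$ with $S\in\fS$.

\begin{lemma}\label{order}
For morphisms of $\fK$ with a common codomain, $(a,b)\le(a',b')$ holds if and only if $a\le a'$ and $b\le b'$.
\end{lemma}
\begin{proof}
``$\Rightarrow$'' is clear.

``$\Leftarrow$'' Let $g$ and $g'$ be the middle entries of the two domains, and $f$ that of the codomain. If $a=a'\circ s$ and $b=b'\circ t$, then
\[
 Gb'\circ g'\circ Fs=f\circ Fa=Gb\circ g=Gb'\circ Gt\circ g.
\]
By (H3) we may cancel $Gb'$. Hence $(s,t)$ is a morphism of $\fK$.
\end{proof}

\begin{lemma}\label{bound}
Let $X=(A,f,B)\in\fK$. Given fewer than $\lambda$ morphisms from small objects into $A$, and fewer than $\lambda$ from small objects into $B$, there is a piece $(a,b)$ of $X$ such that $a$ lies above the former and $b$ above the latter. In particular, $X$ has a piece, and any family of fewer than $\lambda$ pieces of $X$ lies below a single piece.
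\end{lemma}
\begin{proof}
Take limiting cocones $a_j\colon A_j\to A$ and $b_j\colon B_j\to B$ of $\lambda$-chains of small objects. By regularity, some $a_j$ lies above all given morphisms into $A$. By (H2) and regularity, for large enough $k$ we have $f\circ Fa_j=Gb_k\circ g$ for some $g$, and $b_k$ lies above all given morphisms into $B$. Then $(a_j,b_k)\colon(A_j,g,B_k)\to X$ is the required piece. The last claim follows by Lemma~\ref{order}.
\end{proof}

\begin{lemma}\label{union}
Every $\mu$-chain in $\fS$ with $\mu\le\lambda$ has a limiting cocone $(p_i)_{i<\mu}$ in $\fK$. If $\mu<\lambda$, its vertex belongs to $\fS$. If $\mu=\lambda$, every piece of its vertex lies below some $p_i$.
\end{lemma}
\begin{proof}
Let the chain consist of the objects $(A_i,f_i,B_i)$, and take limiting cocones $a_i\colon A_i\to A$ and $b_i\colon B_i\to B$. By (H1) there is an $f\colon FA\to GB$ with $f\circ Fa_i=Gb_i\circ f_i$ for all $i$. So the $p_i:=(a_i,b_i)$ form a cocone with vertex $(A,f,B)$. Any cocone $(a_i',b_i')$ with vertex $(A',f',B')$ determines unique mediating morphisms $a\colon A\to A'$ and $b\colon B\to B'$. We have
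\[
 f'\circ Fa\circ Fa_i=Gb_i'\circ f_i=Gb\circ f\circ Fa_i\qquad(i<\mu),
\]
so $(a,b)$ is a morphism by (H1). Thus $(p_i)$ is limiting.

Let $\mu<\lambda$, and let $x$ be a morphism from $A$ to the vertex of a limiting cocone $(t_j)_{j<\lambda}$ of a $\lambda$-chain. By regularity, a single $t_j$ lies above all $x\circ a_i$, and then $x\le t_j$ by Lemma~\ref{sup}. So $A$ is small, and likewise $B$.

Let $\mu=\lambda$. By smallness, the components of a piece lie below $a_i$ and $b_i$, respectively, for large $i$. Now apply Lemma~\ref{order}.
\end{proof}

\subsection{The diagonal argument}
A \emph{filtration} of $X\in\fK$ is an increasing sequence $(y_k)_{k<\lambda}$ of pieces of $X$ that is a limiting cocone and has the property that every piece of $X$ lies below some $y_k$.

\begin{proposition}\label{diagonal}
If $(x_i)_{i<\lambda}$ is a limiting cocone of a $\lambda$-chain in $\fK$, with vertex $X$, then $X$ has a filtration $(y_k)$ with $y_k\le x_k$ for all $k$. Consequently, every object of $\fK$ has a filtration, and $\fK_{<\lambda}=\fS$.
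\end{proposition}
\begin{proof}
Write $x_i=(a_i,b_i)\colon (A_i,f_i,B_i)\to X$. Represent $A_i$ as a colimit of a $\lambda$-chain of small objects, and compose the limiting cocone with $a_i$. This gives morphisms $a_{ij}\le a_i$ $(j<\lambda)$ with small domains. Define $b_{ij}\le b_i$ in the same way.

By recursion on $k$, choose a piece $y_k\le x_k$ of $X$ that lies above all $y_l$ with $l<k$, and whose components lie above all $a_{ij}$ and $b_{ij}$, respectively, with $i,j\le k$. This is possible because there are fewer than $\lambda$ morphisms to be bounded, and all of them factor through the components of $x_k$. So we can apply Lemma~\ref{bound} to $(A_k,f_k,B_k)$, compose with $x_k$, and use Lemma~\ref{order}.

Let $L$ be the colimit, given by Lemma~\ref{union}, of the chain determined by $(y_k)$, and let $y=(a,b)\colon L\to X$ be the mediating morphism. Since $a$ lies above all $a_{ij}$, Lemma~\ref{sup} gives $a_i\le a$ for all $i$. Likewise $b_i\le b$. Hence $y$ lies above all $x_i$ by Lemma~\ref{order}, and so it is an isomorphism by Lemma~\ref{sup}. By Lemma~\ref{union}, $(y_k)$ is therefore a filtration.

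Every piece of $X$ lies below some $y_k\le x_k$, so the objects of $\fS$ are small. Taking a constant chain with $x_i=1_X$ shows that every $X\in\fK$ has a filtration $(y_k)$. If $X$ is small, then $1_X\le y_k$ for some $k$. This $y_k$ is an isomorphism, whence $X\in\fS$.
\end{proof}

\section{Universal homogeneous objects}\label{limits}

\subsection{Saturated objects}
An object $U\in\fK$ is called
\begin{description}
 \item[universal] if every object of $\fK$ has a morphism to $U$,
 \item[homogeneous] if for all $S\in\fK_{<\lambda}$ and $x,x'\colon S\to U$ there is an automorphism $h$ of $U$ with $h\circ x=x'$,
 \item[saturated] if for all $g\colon S\to S'$ in $\fS$ and $x\colon S\to U$ there is an $x'\colon S'\to U$ with $x'\circ g=x$.
\end{description}
A category has the \emph{joint embedding property} (JEP) if any two objects have morphisms into a common object. It has the \emph{amalgamation property} (AP) if for all $g_\nu\colon S\to S_\nu$ there are $h_\nu\colon S_\nu\to S'$ with $h_1\circ g_1=h_2\circ g_2$. Here and below, $\nu$ ranges over $\{1,2\}$.

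\begin{lemma}\label{forth}
Let $U$ be saturated, let $S_0\in\fS$, and let $p_0\colon S_0\to X$ and $q_0\colon S_0\to U$ be morphisms of $\fK$. Then there is an $h\colon X\to U$ with $h\circ p_0=q_0$. If $X$ is saturated too, then $h$ can be chosen to be an isomorphism.
\end{lemma}
\begin{proof}
Fix filtrations $(x_k)$ of $X$ and $(u_k)$ of $U$. We build a $\lambda$-chain $(S_k)$ in $\fS$ with cocones $p_k\colon S_k\to X$ and $q_k\colon S_k\to U$. At limit stages we take the colimit (Lemma~\ref{union}) and the mediating morphisms.

To pass from $k$ to $k+1$, choose a piece $p'\colon S'\to X$ above $p_k$ and $x_k$ (Lemma~\ref{bound}), say $p_k=p'\circ g$. Saturation gives $q'\colon S'\to U$ with $q_k=q'\circ g$. If $X$ is not saturated, take $(S',p',q')$ as the next stage. If it is, first enlarge this triple once more in the same way, with the roles of $X$ and $U$ exchanged, so that also $u_k\le q_{k+1}$.

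Let $L$ be the colimit of $(S_k)$, with mediating morphisms $p\colon L\to X$ and $q\colon L\to U$. As $p$ lies above all $x_k$, it is an isomorphism by Lemma~\ref{sup}. If $X$ is saturated, then so is $q$, which lies above all $u_k$. Put $h:=q\circ p^{-1}$.
\end{proof}

\begin{proposition}\label{fraisse}
Suppose that $\fK$ is non-empty. Then $\fK$ has a universal homogeneous object if and only if $\fS$ has the JEP and the AP.
\end{proposition}
\begin{proof}
Recall that $\fK_{<\lambda}=\fS$.

``$\Rightarrow$'' Let $U$ be universal and homogeneous. For $S_1,S_2\in\fS$ choose $x_\nu\colon S_\nu\to U$. By Lemma~\ref{bound} there is a piece $z$ with $x_\nu=z\circ h_\nu$ for suitable $h_\nu$. This proves the JEP. If morphisms $g_\nu\colon S\to S_\nu$ of $\fS$ are given, first compose $x_1$ with an automorphism of $U$ to arrange that $x_1\circ g_1=x_2\circ g_2$. Cancelling $z$ then yields $h_1\circ g_1=h_2\circ g_2$.

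``$\Leftarrow$'' Let $\fS_0$ be a skeleton of $\fS$. It is non-empty by Lemma~\ref{bound}, and it has at most $\lambda$ morphisms by (c) and (H4). Consider the triples $(i,e,g)$, where $i<\lambda$ and $e,g$ are morphisms of $\fS_0$ with a common domain. List them in a sequence of length $\lambda$ in which each of them occurs unboundedly often.

We build a $\lambda$-chain $(U_k)$ in $\fS_0$, with connecting morphisms $u_{ik}\colon U_i\to U_k$. Start with any $U_0$, and take colimits at limit stages (Lemma~\ref{union}). Let $(i,e,g)$ be the $k$-th triple. If $i\le k$ and $e$ has codomain $U_i$, use the AP to find $u_{k,k+1}\colon U_k\to U_{k+1}$ and $w_k$ with
\[
 w_k\circ g=u_{k,k+1}\circ u_{ik}\circ e.
\]
Otherwise let $u_{k,k+1}$ be the identity. Let $u_k\colon U_k\to U$ be a limiting cocone.

The object $U$ is saturated. To see this, let $g\colon S\to S'$ and $x\colon S\to U$ be given; we may assume that $S,S'\in\fS_0$. By Lemma~\ref{union} we have $x=u_i\circ e$ for some $i$ and $e$. The triple $(i,e,g)$ is treated at some stage $k\ge i$, and then $(u_{k+1}\circ w_k)\circ g=x$.

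Lemma~\ref{forth} with $X=U$ now shows that $U$ is homogeneous. Finally, let $X\in\fK$ and take a piece $S\to X$. By the JEP, $S$ and $U_0$ map into some $S'\in\fS$. By saturation, $u_0$ extends to $S'$, so there is a morphism $S\to U$. Lemma~\ref{forth} then provides a morphism $X\to U$. Hence $U$ is universal.
\end{proof}

\subsection{The criterion of Pech and Pech}
It remains to express the JEP and the AP of $\fS$ in the terms of \cite[Def.~2.19]{PP13}.

\begin{definition}
In the following two conditions, all objects are small objects of $\fA$ or $\fB$.
\begin{enumerate}
 \item[(J)] For all $f_\nu\colon FA_\nu\to GT$ there are $g_\nu\colon A_\nu\to C$, $k_\nu\colon T\to T'$, and $h\colon FC\to GT'$ with $h\circ Fg_\nu=Gk_\nu\circ f_\nu$.
 \item[(A)] For all $a_\nu\colon A\to A_\nu$ and $f_\nu\colon FA_\nu\to GT$ with $f_1\circ Fa_1=f_2\circ Fa_2$ there are $g_\nu\colon A_\nu\to C$, $k\colon T\to T'$, and $h\colon FC\to GT'$ with $g_1\circ a_1=g_2\circ a_2$ and $h\circ Fg_\nu=Gk\circ f_\nu$.
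\end{enumerate}
These are the \emph{joint embedding property} and the \emph{amalgamation property} of $\fA_{<\lambda}$ relative to the restrictions of $F$ and $G$ to small objects.
\end{definition}

\begin{theorem}[{cf.\ \cite[Thm.~2.20]{PP13}}]\label{main}
Let $\fA$ and $\fB$ be $\lambda$-algebroidal categories whose morphisms are monos, where $\fB_{<\lambda}$ has the JEP and the AP. Let $\fC$ be a category, and let $F\colon\fA\to\fC$ and $G\colon\fB\to\fC$ satisfy \textup{(H1)--(H4)}. Suppose that $(F\downarrow G)$ is non-empty. Then $(F\downarrow G)$ has a universal homogeneous object if and only if \textup{(J)} and \textup{(A)} hold.
\end{theorem}
\begin{proof}
We use Proposition~\ref{fraisse}.

``$\Rightarrow$'' Condition (J) is the JEP of $\fS$ for the objects $(A_\nu,f_\nu,T)$. Condition (A) is the AP of $\fS$ for the morphisms $(a_\nu,1_T)\colon(A,f_1\circ Fa_1,T)\to(A_\nu,f_\nu,T)$. Note that the second components of the two amalgamating morphisms are forced to be equal.

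``$\Leftarrow$'' Let $S_\nu=(A_\nu,f_\nu,B_\nu)\in\fS$. The JEP of $\fB_{<\lambda}$ gives $c_\nu\colon B_\nu\to T$. Applying (J) to the morphisms $Gc_\nu\circ f_\nu$, we obtain $(g_\nu,k_\nu\circ c_\nu)\colon S_\nu\to(C,h,T')$. So $\fS$ has the JEP.

Now let $(a_\nu,b_\nu)\colon(A,f,B)\to S_\nu$ be morphisms of $\fS$. By the AP of $\fB_{<\lambda}$, choose $c_\nu\colon B_\nu\to T$ with $c_1\circ b_1=c_2\circ b_2$. Then
\[
 (Gc_\nu\circ f_\nu)\circ Fa_\nu=G(c_\nu\circ b_\nu)\circ f
\]
does not depend on $\nu$. Hence (A) applies to $a_\nu$ and $Gc_\nu\circ f_\nu$. The resulting morphisms $(g_\nu,k\circ c_\nu)\colon S_\nu\to(C,h,T')$ amalgamate the $(a_\nu,b_\nu)$. So $\fS$ has the AP.
\end{proof}

\begin{remark}
Hypotheses (1), (2), (4), (5) of \cite[Thm.~2.20]{PP13} imply (H1), (H2), (H3), (H4), respectively. Hypothesis (3), that $G$ preserves colimits of $\lambda$-chains of small objects, has not been used. It does not matter whether lengths of chains are read as ordinals or as cardinals, since a cofinal subchain has the same colimits as the whole chain.

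Non-emptiness is tacit in \cite{PP13}, and it has to be assumed. If $\fA$ and $\fB$ have one morphism each, and $F$ and $G$ select different objects of a discrete category, then (J) and (A) hold vacuously while $(F\downarrow G)$ has no objects at all.
\end{remark}

\section{An open problem}

Hypothesis (H3) enters the proof only through Lemma~\ref{order}. Unlike the cocontinuity of $G$, it cannot be omitted.

\begin{example}
Let $\lambda=\aleph_0$, let $\fA$ have a single morphism, and let $\fB$ be the ordered set $\omega+1$. Form $\fC$ by adding to $\fB$ an object $*$ with two morphisms $r_n,s_n\colon *\to n$ for each $n<\omega$ and a single morphism $*\to\omega$. Composition with $n\to m$ sends $r_n$ to $r_m$ and $s_n$ to $s_m$, for $n\le m<\omega$. Let $F$ select $*$, and let $G$ be the inclusion.

All hypotheses of Theorem~\ref{main} other than (H3) hold. The comma-category is the ordered set made of two disjoint copies of $\omega$ and a greatest element. This element is universal and homogeneous, but (J) fails for $r_0$ and $s_0$.
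\end{example}

We do not know what should replace (J) and (A) in such situations.

\begin{problem}
Assume (H1), (H2), and (H4), but not (H3). Describe the small objects of $(F\downarrow G)$, and characterize in terms of $F$ and $G$ when a universal homogeneous object exists.
\end{problem}

\end{document}
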